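# A short proof of Ariki's theorem on the representation type of level two cyclotomic quiver Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Ariki's classification of the representation type of the algebras $R^{\Lambda_0+\Lambda_s}(\lambda^s_i+k\delta)$ in affine type $A$, for every parameter and in every characteristic. The proof works directly from the defining relations and the basis theorem for the affine algebra. One residue computation replaces the categorification theorem, the Fock space and the graded dimension formula.

## 1. The theorem, and what is new

Let $\mathbb F$ be an algebraically closed field, let $\ell\ge1$, and let $I=\{0,\dots,\ell\}=\mathbb Z/(\ell+1)$. Write $\alpha_j$ and $\Lambda_j$ for the simple roots and fundamental weights of type $A^{(1)}_\ell$. For $\eta=\sum c_j\alpha_j$, the usual form satisfies
$$(\alpha_j,\eta)=2c_j-c_{j-1}-c_{j+1},\qquad(\Lambda_j,\eta)=c_j .$$
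Let $\mathsf Q^+=\sum\mathbb Z_{\ge0}\alpha_j$, and write $\gamma\le\beta$ if $\beta-\gamma\in\mathsf Q^+$. Fix $1\le s\le\ell$ and put
$$\Lambda=\Lambda_0+\Lambda_s,\qquad \delta=\sum_{j\in I}\alpha_j,\qquad \lambda_i^s=\sum_{m=0}^{i-1}(\alpha_{-m}+\alpha_{-m+1}+\dots+\alpha_{s+m}).$$
This is the element $\lambda_i^s$ of [A] with its terms regrouped. Throughout, "tame" excludes finite type.

**Theorem** (Ariki [A, Theorem A = Theorem 7.5]). *Let $\beta=\lambda^s_i+k\delta$ with $0\le i\le(\ell-s+1)/2$ and $k\ge0$. Then $R^\Lambda(\beta)$ is*

1. *simple if $i=0$ and $k=0$;*
2. *of finite representation type if $i=1$ and $k=0$;*
3. *tame if $i=0$, $k=1$ and $\ell=1$;*
4. *wild otherwise.*

**Previous work.** Ariki's proof rests on three substantial results:

- the Kang–Kashiwara categorification theorem, in particular the commutation isomorphisms for induction and restriction [KK];
- the graded dimension formula, obtained from the level two Fock space as in [BK] and evaluated by enumerating bitableaux;
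- the theorem that cyclotomic quiver Hecke algebras are symmetric [SVV].

Ariki, Song and Wang [ASW] extend this scheme to higher levels and refer to [A] for level two. The recent paper [ALSW] also quotes [A]. Hu and Shi [HS] give a graded dimension formula without tableaux, but it too depends on [KK]. I know of no earlier proof of the theorem that avoids categorification.

**What is new.** The proof below uses none of the three results above.

- One lemma, proved directly by taking a residue (Lemma 1), shows both that the elements we need are nonzero and that wildness passes to larger algebras.
- All the minimal wild cases are handled together by counting crossings. No dimension is computed.
- One inequality replaces the two propagation lemmas of [A] and their explicit chains of roots.

**Credit.** The plan of finding small wild algebras and then moving upwards is that of [AP] and [A]. The pairs of words in Section 4 are Ariki's. The statement of Lemma 1 can be deduced from the main results of [KK], and such maps are used in [SVV]. The intertwiners in its proof are standard, and products like our $f$ occur in [KK]. The contribution here is the direct construction. Lemma 3 is classical [BD], [EN]; we include its proof.

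## 2. Definitions and the facts used

The polynomials $Q_{pq}(u,v)=Q_{qp}(v,u)$ are those of [A], with $Q_{pp}=0$.

- If $\ell=1$, then $Q_{01}=u^2+\lambda uv+v^2$ with $\lambda\in\mathbb F$.
- If $\ell\ge2$, then $Q_{p,p+1}=u+v$ for $0\le p<\ell$, and $Q_{\ell0}=u+\lambda v$ with $\lambda\in\mathbb F^\times$. For distinct non-adjacent $p,q$ we have $Q_{pq}=1$.

For $p\ne q$, the polynomial $Q_{pq}$ has degree $-(\alpha_p,\alpha_q)$ in $v$, with leading coefficient in $\mathbb F^\times$.

For $\beta\in\mathsf Q^+$ of height $n$, let $I^\beta$ be the set of words $\nu\in I^n$ with $\sum_r\alpha_{\nu_r}=\beta$. The algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, by *dots* $x_1,\dots,x_n$, and by *crossings* $\psi_1,\dots,\psi_{n-1}$. The dots commute with each other and with the idempotents. With $\sigma_r=(r,r+1)$ and $\epsilon_r=\sum_{\nu_r=\nu_{r+1}}e(\nu)$, the other relations are
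$$\psi_re(\nu)=e(\sigma_r\nu)\psi_r,\qquad \psi_r^2e(\nu)=Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})e(\nu),$$
$$\psi_r\psi_u=\psi_u\psi_r\quad(|r-u|>1),\qquad \psi_rx_u=x_u\psi_r\quad(u\ne r,r+1),$$
$$\psi_rx_{r+1}-x_r\psi_r=x_{r+1}\psi_r-\psi_rx_r=\epsilon_r,$$
and the braid relation. This says that $(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\nu)$ is zero if $\nu_r\ne\nu_{r+2}$, and otherwise equals
$$\frac{Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}\,e(\nu).$$

We picture $e(\nu)$ as $n$ strands with colours $\nu_1,\dots,\nu_n$. A dot has degree $2$, and a crossing of colours $p,q$ has degree $-(\alpha_p,\alpha_q)$. The algebra $R^\Lambda(\beta)$ is the quotient of $R(\beta)$ by the ideal generated by
$$a=\sum_\nu x_1^{(\Lambda,\alpha_{\nu_1})}e(\nu).$$
By convention $R^\Lambda(0)=\mathbb F$.

We use two foundational facts about these algebras.

**(F1)** Choose a reduced expression for each $w\in S_n$, and let $\psi_w$ be the corresponding product of crossings. The elements $\psi_wx_1^{m_1}\cdots x_n^{m_n}e(\nu)$ form a basis of $R(\beta)$ [KL, Theorem 2.5], [R, Theorem 3.7].

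**(F2)** $R^\Lambda(\beta)$ is finite dimensional, so its dots are nilpotent. This is an elementary consequence of the relations; see [KK, §4.1].

We also use three textbook facts about finite dimensional algebras.

**(F3)** If an algebra is not wild, its indecomposables of any given dimension lie in finitely many algebraic one-parameter families [D].

**(F4)** An algebra with radical square zero has the representation type of its separated quiver. The type is finite if all components are Dynkin, wild if some component is neither Dynkin nor Euclidean, and tame otherwise [G], [DR]. The separated quiver has two vertices $p,p'$ for each vertex $p$, and an arrow $p\to q'$ for each arrow $p\to q$.

**(F5)** Brauer tree algebras have finite type [ARS, Chapter X]. Special biserial algebras are not wild [WW].

## 3. The residue lemma

Let $\beta\in\mathsf Q^+$ be any element of height $n$, and let $j\in I$. Put
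$$B=R^\Lambda(\beta),\qquad R=R(\beta+\alpha_j),\qquad A=R/RaR=R^\Lambda(\beta+\alpha_j),\qquad e=\sum_{\nu\in I^\beta}e(\nu j).$$
Adding a strand of colour $j$ on the right, and sending $t$ to $x_{n+1}e$, gives homomorphisms $R(\beta)[t]\to eRe$ and $\iota:B[t]\to eAe$. By (F1) and the coset decompositions of $S_{n+1}$, we have free $R(\beta)[t]$-modules
$$Re=\bigoplus_{r=1}^{n+1}\psi_r\cdots\psi_n\,R(\beta)[t],\qquad eR=\bigoplus_{r=1}^{n+1}R(\beta)[t]\,\psi_n\cdots\psi_r. \tag{1}$$
The product of crossings is empty when $r=n+1$.

**Lemma 1.** *Suppose $h=(\Lambda-\beta,\alpha_j)\ge1$. Then there is a $B$-bimodule map $\tau:A\to B$ with $\tau(\iota(t^{h-1}))=1$ and $\tau(\iota(t^m))=0$ for $0\le m<h-1$.*

The idea is to invert the dot on the new strand. The old dots are nilpotent, so eigenvalues then record the position of the new strand.

*Proof.* If $n=0$, then $A=\mathbb F[t]/(t^h)$ and the claim is clear. Let $n\ge1$. Let $K$ be the field $\mathbb F((t^{-1}))$, put $B_K=B\otimes K$, and consider the $R$–$B_K$-bimodule
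$$V=Re\otimes_{R(\beta)[t]}B_K=\bigoplus_{r=1}^{n+1}\psi_r\cdots\psi_n\otimes B_K .$$
It is finite dimensional over $K$. Identify $B_K$ with the last summand, and put $\mathbf 1=e\otimes1$. By (1),
$$R\mathbf 1=\bigoplus_r\psi_r\cdots\psi_nB[t].$$

*Step 1: eigenspaces.* Let $V_{\ge r}$ be the sum of the summands of $V$ with index at least $r$. Pushing a dot to the right through $\psi_r\cdots\psi_n$ produces error terms in which one factor $\psi_u$ is replaced by $\pm\epsilon_u$. These lie in $V_{\ge u+1}$, because $\psi_r\cdots\psi_{u-1}$ commutes with $\psi_{u+1}\cdots\psi_n$ and preserves $B_K$. So the dots preserve $V_{\ge r}$. On $V_{\ge r}/V_{\ge r+1}\cong B_K$, the dot $x_r$ acts as $t$, and the other dots act as the nilpotent dots of $B$.

Let $V_r$ be the generalized $t$-eigenspace of $x_r$. It follows that the other dots are nilpotent on $V_r$, and that
$$V_{\ge r}=V_r\oplus\dots\oplus V_{n+1},\qquad V_{n+1}=B_K .$$
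The projection $\pi:V\to V_{n+1}$ is a polynomial in $x_{n+1}$ over $K$. Hence it commutes with the left action of $R(\beta)[t]$ and the right action of $B_K$. In particular $\pi=\pi e$.

*Step 2: intertwiners.* The crossing $\psi_r$ preserves $V_u$ for $u\ne r,r+1$. It also preserves $V_r\oplus V_{r+1}$, since it commutes with $x_r+x_{r+1}$. On this last space $x_{r+1}-x_r$ is invertible, and we put
$$\varphi_r=\psi_r-(x_{r+1}-x_r)^{-1}\epsilon_r .$$
The relations give
$$\varphi_rx_u=x_{\sigma_r(u)}\varphi_r,\qquad\varphi_re(\mu)=e(\sigma_r\mu)\varphi_r,\qquad \varphi_r^2e(\mu)=\widetilde Q_{\mu_r\mu_{r+1}}(x_r,x_{r+1})e(\mu),$$
where $\widetilde Q_{pq}=Q_{pq}$ for $p\ne q$, and $\widetilde Q_{pp}(u,v)=-(v-u)^{-2}$. For the last formula with equal colours, expand $\psi_r^2e(\mu)=0$ and use that $\varphi_r$ anticommutes with $x_{r+1}-x_r$.

Thus $\varphi_r$ interchanges $V_r$ and $V_{r+1}$, while $\psi_r-\varphi_r$ preserves each of them. Moreover, $t^{(\Lambda,\alpha_j)}\varphi_n\cdots\varphi_1\varphi_1\cdots\varphi_n$ acts on $V_{n+1}=B_K$ as multiplication by
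$$f=t^{(\Lambda,\alpha_j)}\sum_{\nu\in I^\beta}\ \prod_{r=1}^n\widetilde Q_{\nu_rj}(x_r,t)\,e(\nu).$$
This expression is invariant under simultaneous permutations of the dots and the letters. So it commutes with the crossings, and is central in $B_K$. The $r$-th factor has degree $-(\alpha_{\nu_r},\alpha_j)$ in $t$, with a nonzero scalar leading coefficient that depends only on $\nu_r$ and $j$. Therefore
$$f=c\,t^h+\text{lower powers of }t,\qquad c\in\mathbb F^\times .$$
In particular $f$ is invertible in $B_K$.

*Step 3: the cyclotomic ideal.* The element $a$ kills $B_K$ and commutes with $\psi_2,\dots,\psi_n$, so it kills $V_{\ge2}$. For $b\in B_K$, the $V_1$-component of $\psi_1\cdots\psi_nb$ is $\varphi_1\cdots\varphi_nb$. Hence
$$aR\mathbf 1=a\,\varphi_1\cdots\varphi_nB[t]=t^{(\Lambda,\alpha_j)}\varphi_1\cdots\varphi_nB[t]\subseteq V_1 .$$
For $y\in V_1$, the element $\pi(\psi_n\cdots\psi_ry)$ is zero if $r\ge2$, and equals $\varphi_n\cdots\varphi_1y$ if $r=1$. The second formula in (1) now gives
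$$\pi(RaR\mathbf 1)=B[t]\,f\,B[t]=fB[t]. \tag{2}$$

*Step 4: the residue.* For $g\in R$, define
$$\tau(g)=\text{the coefficient of }t^{-1}\text{ in }cf^{-1}\pi(g\mathbf 1).$$
By (2), $\tau$ vanishes on $RaR$. It induces a $B$-bimodule map $A\to B$, because $\pi$ is a bimodule map and $f$ is central. Finally, $cf^{-1}t^m=t^{m-h}+\text{lower powers}$, which gives the stated values. ∎

For a word $\nu$, put
$$h_r(\nu)=(\Lambda-\alpha_{\nu_1}-\dots-\alpha_{\nu_{r-1}},\ \alpha_{\nu_r}).$$
Order monomials lexicographically with $x_n>\dots>x_1$.

**Corollary 2.** *Let $\nu\in I^\beta$. If a polynomial $P$ has leading monomial $x_1^{m_1}\cdots x_n^{m_n}$ with $m_r<h_r(\nu)$ for all $r$, then $Pe(\nu)\ne0$ in $R^\Lambda(\beta)$.*

*Proof.* In the setting of Lemma 1, let $b\in B[t]$ have degree $m<h$. Its leading coefficient is $\tau(\iota(t^{h-1-m}b))$, so $\iota(b)\ne0$. Now use induction on $n$, regarding $P$ as a polynomial in $x_n$. ∎

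**Lemma 3.** *Let $B\to A$ be a homomorphism of finite dimensional algebras, not necessarily unital, which has a left inverse as a map of $B$-bimodules. If $B$ is wild, then so is $A$.*

*Proof.* Let $e$ be the image of $1$. Every $B$-module $M$ is a summand of $e(Ae\otimes_BM)$. Since $B$ is wild, it has an algebraic family $(M_p)_{p\in\mathbb F^2}$ of pairwise non-isomorphic indecomposables, all of some dimension $m$. By Krull–Schmidt, each $M_p$ is a summand of $eN$ for an indecomposable $A$-module $N$ of dimension at most $m\dim A$.

Suppose $A$ is not wild. By (F3), these $N$ lie in finitely many families $(N_c)_{c\in\mathbb F}$. For each family, consider the set of pairs $(c,p)$ for which there are $B$-maps $M_p\to eN_c\to M_p$ with composite $1$. This set is constructible by Chevalley's theorem. It has finite fibres over $c$, so its dimension is at most $1$. The projections of finitely many such sets cannot cover $\mathbb F^2$, a contradiction. ∎

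Lemma 3 applies to any inclusion $eAe\subseteq A$, with left inverse $g\mapsto ege$. It also applies in the setting of Lemma 1, with left inverse $g\mapsto\tau(g\,\iota(t^{h-1}))$. Thus
$$R^\Lambda(\gamma)\text{ wild and }(\Lambda-\gamma,\alpha_j)>0\quad\Longrightarrow\quad R^\Lambda(\gamma+\alpha_j)\text{ wild}. \tag{3}$$

## 4. The wild cases

**Proposition 4.** *$R^\Lambda(\gamma)$ is wild for $\gamma=\delta$ if $\ell\ge2$, for $\gamma=\lambda^s_2$ if $\ell\ge s+3$, and for $\gamma=2\delta$ if $\ell=1$.*

*Proof.* Let $n$ be the height of $\gamma$. Choose two words $\nu,\nu'\in I^\gamma$ and a position $p<n$ as follows.

| $\gamma$ | $\nu$ | $\nu'$ | $p$ |
|---|---|---|---|
| $\delta$, with $s<\ell$ | $(0,\dots,\ell)$ | $(s,\dots,\ell,0,\dots,s-1)$ | $s+1$ |
| $\delta$, with $s=\ell\ge2$ | $(\ell,0,\dots,\ell-1)$ | $(0,\dots,\ell)$ | $2$ |
| $\lambda_2^s$ | $(0,\dots,s,s+1,\ell,0,\dots,s)$ | $\sigma_s\sigma_{n-1}\nu$ | $s+1$ |
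| $2\delta$ | $(0,1,0,1)$ | $(1,0,1,0)$ | $2$ |

Let $d$ be the degree of a crossing of adjacent colours, so $d=1$ if $\ell\ge2$ and $d=2$ if $\ell=1$. The number $h_r(\nu)$ equals $(\Lambda,\alpha_{\nu_r})$, plus $d$ for each earlier letter adjacent to $\nu_r$, minus $2$ for each earlier letter equal to $\nu_r$. In every row of the table this gives
$$h_p(\nu)=h_n(\nu)=d+1,\qquad h_r(\nu)=1\quad(r\ne p,n).$$
Put $e=e(\nu)+e(\nu')$ and $C=eR^\Lambda(\gamma)e$. We prove three statements.

*(a) The elements $x_pe(\nu)$ and $x_ne(\nu)$ are linearly independent.* This is immediate from Corollary 2.

*(b) $e(\nu')Ce(\nu)\ne0$.* Let $z$ be the permutation taking $\nu$ to $\nu'$ in which no two strands of equal colour cross. It has exactly two crossings of adjacent colours. One involves positions $p-1$ and $p$ of $\nu$. The other involves positions $q$ and $n$, where $q=1$ in the first two rows and $q=n-1$ in the last two.

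Multiply $\psi_ze(\nu)$ on the left by the same crossings in reverse order. The result is
$$Q_{\nu_{p-1}\nu_p}(x_{p-1},x_p)\,Q_{\nu_q\nu_n}(x_q,x_n)\,e(\nu).$$
Its leading monomial is $x_p^dx_n^d$, so it is nonzero by Corollary 2.

*(c) $C$ is spanned by $e(\nu)$, $e(\nu')$ and elements of degree at least $2$.* Let $w\ne1$ take $\mu$ to $\mu'$, where $\mu,\mu'\in\{\nu,\nu'\}$. By (F1), it suffices to show that $\psi_we(\mu)$ is zero or has degree at least $2$.

Each colour occurs at most twice. Let $S\subseteq I$ be the set of colours that have two strands crossing each other in $w$. If $S=\varnothing$, then $w=z^{\pm1}$ and the degree is $2d$.

Suppose $\varnothing\ne S\ne I$. Let $j\in S$, and let $j'$ be adjacent to $j$. In both $\nu$ and $\nu'$, a letter $j'$ lies between the two letters $j$. A strand that starts or ends between two crossing strands crosses at least one of them. If it both starts and ends between them, it crosses both. So there are at least two crossings of the colours $j$ and $j'$.

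The degree is therefore at least $2E-2|S|$, where $E$ is the number of edges of the Dynkin diagram that meet $S$. Here the double edge counts twice when $\ell=1$. A nonempty proper subset $S$ of a cycle meets at least $|S|+1$ edges, so the degree is at least $2$.

The case $S=I$ occurs only in the last row. If $\mu\ne\mu'$, then $w$ is the longest element of $S_4$ and the degree is $4$. If $\mu=\mu'$, then $\psi_we(\mu)=\psi_2\psi_1\psi_3e(\kappa)\psi_2$, where $\kappa$ is $(0,0,1,1)$ or $(1,1,0,0)$. Since $x_1=0$, the relations give $e(\kappa)=x_2\psi_1e(\kappa)=\psi_1x_2e(\kappa)$. Hence $e(\kappa)=x_2\psi_1^2x_2e(\kappa)=0$. This proves (c).

By (b) and (c), $C$ is basic with two vertices, and $\operatorname{rad}^2C$ lies in degrees at least $4$. By (a), its quiver has at least two loops at $\nu$. By (b), it has an arrow joining $\nu$ and $\nu'$. So its separated quiver contains a double edge with a further edge attached, and $C/\operatorname{rad}^2C$ is wild by (F4). Hence $C$ is wild, and so is $R^\Lambda(\gamma)$ by Lemma 3. ∎

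**Proof of part 4 of the Theorem.** Let $\beta=\lambda_i^s+k\delta$ be as in part 4. There are three possibilities.

- If $\ell=1$, then $i=0$ and $k\ge2$, so $\beta\ge2\delta$.
- If $\ell\ge2$ and $k\ge1$, then $\beta\ge\delta$.
- If $k=0$, then $i\ge2$, so $\ell\ge s+3$ and $\beta\ge\lambda^s_2$.

By Proposition 4, there is $\gamma\le\beta$ with $R^\Lambda(\gamma)$ wild. Take such a $\gamma$ of maximal height, and suppose that $\eta=\beta-\gamma=\sum c_j\alpha_j$ is nonzero. The sum defining $\lambda_i^s$ telescopes to give $(\beta,\eta)=c_0+c_s-c_{-i}-c_{s+i}$. Therefore
$$(\Lambda-\gamma,\eta)=(\Lambda-\beta,\eta)+(\eta,\eta)=c_{-i}+c_{s+i}+\sum_{j\in I}(c_j-c_{j+1})^2>0 .$$
So some $j$ has $c_j>0$ and $(\Lambda-\gamma,\alpha_j)>0$. Then $\gamma+\alpha_j\le\beta$, and $R^\Lambda(\gamma+\alpha_j)$ is wild by (3). This contradicts maximality, so $\gamma=\beta$. ∎

## 5. The remaining cases

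**Part 1.** Here $R^\Lambda(0)=\mathbb F$. ∎

**Part 2.** Here $\beta=\alpha_0+\dots+\alpha_s$ with $s<\ell$. Put $A=R^\Lambda(\beta)$. The colours are distinct, so the dot and braid relations have no error terms. Thus the dot $y_j$ on the strand of colour $j$ is central. Also $e(\mu)Ae(\nu)=\mathbb F[y_0,\dots,y_s]\psi_{\mu\nu}$, where $\psi_{\mu\nu}=\psi_we(\nu)$ for the unique $w$ with $w\nu=\mu$.

A word orients each edge of the path $0-1-\dots-s$ from the earlier letter to the later one, and every orientation arises in this way. Removing double crossings gives
$$\psi_{\kappa\mu}\psi_{\mu\nu}=\prod(y_{j-1}+y_j)\;\psi_{\kappa\nu}. \tag{4}$$
The product runs over the edges $\{j-1,j\}$ on which $\mu$ differs from both $\kappa$ and $\nu$. In particular, words with the same orientation give isomorphic idempotents.

A source $j$ can be moved to the front of a word $\nu$ without changing the orientation. So $y_je(\nu)=0$ if $j\in\{0,s\}$ is a source, and $e(\nu)=0$ if there is an interior source. The only orientations left are
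$$0\to\dots\to p\leftarrow\dots\leftarrow s\qquad(0\le p\le s).$$
Choose one word for each, and write $e_p$ and $\psi_{pq}$ for the corresponding elements. Then $A$ is Morita equivalent to $A'=\bigoplus_{p,q}e_pAe_q$.

We claim that $y_je_p=0$ for $j\ne p$. If $p>0$, then $0$ is a source and $y_0e_p=0$. For $0<j<p$, reversing the edge $\{j-1,j\}$ creates an interior source, so $(y_{j-1}+y_j)e_p=0$ by (4). This proves the claim for $j<p$, and the case $j>p$ is symmetric. Three consequences follow.

- If $p\ne q$, then every $y_j$ kills $\psi_{pq}$, since it kills $e_p$ or $e_q$.
- If $|p-q|=1$, then $\psi_{pq}\psi_{qp}=y_pe_p$ by (4).
- If $|p-q|\ge2$, then $\psi_{pq}=0$. Indeed, choose $j$ strictly between $p$ and $q$. Orient the edges between $p$ and $q$ away from $j$, and keep the other edges. By (4), $\psi_{pq}$ factors through a word with this orientation, which has an interior source.

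So $A'$ is generated by the $e_p$ and the arrows $\psi_{p,p\pm1}$. Paths of length two with distinct ends vanish, the $2$-cycles at a vertex are equal, and paths of length three vanish. These relations define the Brauer tree algebra of a line with $s+1$ edges and no exceptional vertex. As a quotient of that algebra, $A'$ has finite type by (F5). ∎

**Part 3.** Here $\ell=s=1$ and $\beta=\alpha_0+\alpha_1$. The cyclotomic relation is $x_1=0$. Put $x=x_2$ and $\psi=\psi_1$. The definition of $R^\Lambda(\delta)$ then presents it by a quiver with vertices $(0,1)$ and $(1,0)$, a loop $x$ at each vertex, and an arrow $\psi$ in each direction. The relations are
$$x\psi=\psi x=0,\qquad\psi^2=x^2 .$$
This algebra is special biserial, so it is not wild by (F5). Its separated quiver is a $4$-cycle, so it is not of finite type by (F4). Hence it is tame. This completes the proof of the Theorem. ∎
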